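\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The minimum rank problem over the finite field of order 2:\\
forbidden subgraphs for every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove for every $k$ that a minimal forbidden subgraph for minimum rank at most $k$ over $\Fld_2$ has at most $2k+2$ vertices. Barrett, Grout, and Loewy proved this for $k=3$, and the previous bound for general $k$ was exponential. The bound is sharp, and we find all graphs attaining it: they are in bijection with the graphs on $k+1$ vertices that have an odd number of matchings. Buchanan, Purcell, and Rombach conjectured the same bound for the subgraph complementation number. We prove their conjecture for odd $k$ and disprove it for every even $k\geq4$, where the sharp bound is $3k$. Finally, we show that over every other finite field $\Fld_q$ the largest minimal forbidden subgraphs have exponential order, between $q^{k(q-2)/(q+2)-O(q)}$ and $2q^k$.
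\end{abstract}

{\small\noindent\textbf{AMS Subject Classification:} 05C50 (Primary); 05B35, 05C75, 15A03 (Secondary).

\medskip
\noindent\textbf{Key words and phrases:} Minimum rank, Forbidden subgraph, Finite field, Isotropic matroid, Subgraph complementation.\par}

\section{Introduction}

Let $F$ be a field and let $G$ be a finite simple graph with $|G|$ vertices. We write $S(F,G)$ for the set of symmetric matrices over $F$, indexed by $V(G)$, whose nonzero off-diagonal entries occur exactly at the edges of $G$. The diagonal is arbitrary. The \emph{minimum rank} of $G$ over $F$ is
\[
\mr(F,G)=\min\{\rank B\mid B\in S(F,G)\}.
\]
This parameter is additive over components and does not increase when a vertex is deleted. The graphs of minimum rank at most $k$ can therefore be described by forbidden induced subgraphs.

\begin{definition}
Let $\F_{k+1}(F)$ be the set of graphs $G$ such that $\mr(F,G)>k$ and $\mr(F,G-v)\leq k$ for all $v\in V(G)$. Its members are the \emph{minimal forbidden subgraphs} for minimum rank at most $k$. Let $f_q(k)$ be the largest number of vertices of a graph in $\F_{k+1}(\Fld_q)$.
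\end{definition}

We write $G\cup H$ for the disjoint union of two graphs, $G\lor H$ for their join, and $mG$ for the union of $m$ copies of $G$.

\begin{example}\label{ex:matching}
Additivity shows that $(k+1)K_2\in\F_{k+1}(F)$ for every field $F$. Thus $f_q(k)\geq 2k+2$.
\end{example}

The finiteness of $f_q(k)$ is due to Ding and Kotlov.

\begin{theorem}[\cite{DK}]\label{thm:DK}
For every prime power $q$ and every $k\geq1$, $f_q(k)\leq (q^k/2+1)^2$.
\end{theorem}

Barrett, van der Holst, and Loewy \cite{BHL} determined $\F_3(F)$ for finite fields, and their list gives $f_2(2)=6$. Barrett, Grout, and Loewy analyzed the extensions of each of the seven graphs in $\F_3(\Fld_2)$ to obtain the next value.

\begin{theorem}[\cite{BGL}]\label{thm:BGL}
$f_2(3)=8$.
\end{theorem}

With this bound they found all 62 graphs of $\F_4(\Fld_2)$ by computer. For $k\geq4$ we know of no earlier improvement on Theorem~\ref{thm:DK}. Buchanan, Purcell, and Rombach \cite[Section~5]{BPR} conjectured the bound $2k+2$ for a closely related parameter, the subgraph complementation number. For odd $k$ their conjecture is equivalent to $f_2(k)=2k+2$. Alfaro et al.\ \cite{Alfaro} proved the bound $2k+2$ for the parameter $|G|-Z(G)$, where $Z$ is the zero forcing number. That parameter is only a lower bound for the minimum rank, so their result does not bound $f_q(k)$.

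We prove the following.
\begin{enumerate}[(a)]
\item $f_2(k)=2k+2$ for every $k\geq 0$ (Theorem~\ref{thm:main}).
\item The graphs in $\F_{k+1}(\Fld_2)$ with $2k+2$ vertices are obtained by a doubling construction from the inverses of the invertible symmetric matrices of order $k+1$ with all diagonal entries equal to $1$ (Theorem~\ref{thm:extremal}).
\item For the subgraph complementation number, the sharp bound is $2k+2$ for odd $k$ and $3k$ for even $k\geq2$ (Theorem~\ref{thm:c2}).
\item For every $q\geq3$, $f_q(k)\leq 2q^k$ and $f_q(k)$ grows exponentially with $k$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). In particular, $\Fld_2$ is the only finite field with a subexponential bound.
\end{enumerate}

Our approach to (a)--(c) is to place the columns of all matrices in $S(\Fld_2,G)$ in a single matroid, and to compare sets of columns by their size minus twice their rank. Section~\ref{sec:general} develops this method, and Sections~\ref{sec:bound}--\ref{sec:c2} apply it. Section~\ref{sec:other} treats the other finite fields. No proof depends on a computer calculation.

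We need one more notion from graph theory.

\begin{definition}
Two vertices $u,v$ are \emph{twins} if every other vertex is adjacent to both or to neither. Being equal or twins is an equivalence relation. Each of its classes, called a \emph{twin class}, is a clique or an independent set.
\end{definition}

\section{General theorems}\label{sec:general}

In Sections~\ref{sec:general}--\ref{sec:c2} the field is $\Fld_2$, and we write $S(G)$, $\mr(G)$, and $\F_{k+1}$. The graph $G$ has vertex set $V$ and adjacency matrix $A$, and $e_v$ denotes the standard basis vector of $\Fld_2^V$ at $v$.

\subsection{Definitions}

\begin{definition}
For each $v\in V$ there are three \emph{elements at $v$}, namely $(v,0)$, $(v,1)$, and $(v,\infty)$. Their \emph{vectors} are, respectively,
\[
Ae_v,\qquad Ae_v+e_v,\qquad e_v.
\]
For a set $X$ of elements, $r(X)$ is the dimension of the span of their vectors. We say that $X$ \emph{spans} an element $p$ if $r(X\cup\{p\})=r(X)$. The \emph{excess} of $X$ is
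\[
\eps(X)=|X|-2r(X).
\]
\end{definition}

The matroid with rank function $r$ is Traldi's isotropic matroid of $G$ \cite{Traldi}. Like every rank function, $r$ is submodular: $r(X\cap Y)+r(X\cup Y)\leq r(X)+r(Y)$.

\begin{definition}
A \emph{subtransversal} is a set with at most one element at each vertex. A \emph{transversal} has exactly one element at each vertex. A subtransversal $X$ is
\begin{enumerate}[(a)]
\item \emph{ordinary} if it has no element of the form $(v,\infty)$;
\item \emph{dense} if $\eps(X_0)\leq\eps(X)$ for all $X_0\subseteq X$;
\item \emph{strictly dense} if $\eps(X_0)<\eps(X)$ for all $X_0\subsetneq X$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:dictionary}
The ordinary transversals are the sets $\{(u,b_{uu})\mid u\in V\}$ with $B\in S(G)$, and such a set has rank equal to $\rank B$. The transversals whose only element with label $\infty$ is $(v,\infty)$ are the sets
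\[
\{(u,b_{uu})\mid u\neq v\}\cup\{(v,\infty)\},\qquad B\in S(G-v).
\]
Reducing modulo $e_v$ shows that such a set has rank $1+\rank B$. In both cases we call this set the \emph{transversal of $B$}.
\end{observation}

\begin{definition}
Let $X$ and $Y$ be subtransversals. Let $\Delta(X,Y)$ be the set of vertices at which $X\cup Y$ has two elements. Let $X\sqcup Y$ be the subtransversal obtained from $X\cup Y$ by removing both elements at each such vertex. If $Y$ is a transversal, let $Y[X]$ be the transversal that contains $X$ and agrees with $Y$ at the vertices where $X$ has no element.
\end{definition}

\subsection{Theorems}

The first lemma is known. It says that the isotropic matroid gives a multimatroid in the sense of Bouchet \cite{Bouchet,Traldi}. We include the short proof, which is where the symmetry of $A$ is used.

\begin{lemma}\label{lem:one}
If a subtransversal $X$ has no element at $v$, then $X$ spans at most one of the three elements at $v$.
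\end{lemma}

\begin{proof}
For an element $p=(u,t)$, put $(\alpha_p,\beta_p)=(e_u,te_u)$ if $t\in\Fld_2$, and $(\alpha_p,\beta_p)=(0,e_u)$ if $t=\infty$. The vector of $p$ is $A\alpha_p+\beta_p$. The quantity
\[
\omega(p,p')=\alpha_p^T\beta_{p'}+\beta_p^T\alpha_{p'}
\]
equals $1$ exactly when $p$ and $p'$ are distinct elements at the same vertex.

Suppose that $X$ spans two distinct elements at $v$. Then there are sets $P$ and $P'$, each with vector sum zero, obtained by adding the first and the second of these elements, respectively, to subsets of $X$. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the sums of the pairs $(\alpha_p,\beta_p)$ over $P$ and $P'$. Then $\beta=A\alpha$ and $\beta'=A\alpha'$, so
\[
\sum_{p\in P}\sum_{p'\in P'}\omega(p,p')=\alpha^TA\alpha'+\alpha^TA^T\alpha'=0.
\]
Since $X$ is a subtransversal, exactly one term on the left equals $1$, namely the term at $v$. This is a contradiction.
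\end{proof}

The next inequality, without the term $|\Delta(X,Y)|$, was noted for multimatroids by Huber and Kolmogorov \cite{HK}. That term is what allows us to pass to the excess.

\begin{lemma}\label{lem:uncross}
For any subtransversals $X$ and $Y$,
\begin{equation}\label{eq:rank}
r(X\cap Y)+r(X\sqcup Y)+|\Delta(X,Y)|\leq r(X)+r(Y).
\end{equation}
Equivalently,
\begin{equation}\label{eq:excess}
\eps(X)+\eps(Y)\leq\eps(X\cap Y)+\eps(X\sqcup Y).
\end{equation}
\end{lemma}

\begin{proof}
Start with $X\sqcup Y$ and visit the vertices of $\Delta(X,Y)$ in turn. At each one, Lemma~\ref{lem:one} shows that one of the two elements of $X\cup Y$ is not spanned by the current subtransversal. Add that element. The rank rises at every step, so
\[
r(X\cup Y)\geq r(X\sqcup Y)+|\Delta(X,Y)|.
\]
Submodularity now gives \eqref{eq:rank}. The two inequalities are equivalent because
\[
|X\cap Y|+|X\sqcup Y|=|X|+|Y|-2|\Delta(X,Y)|.\qedhere
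\]
\end{proof}

We deduce that the diagonal entries prescribed by a dense subtransversal can be substituted into any matrix without raising its rank. This is analogous to the persistency theorem of Nemhauser and Trotter \cite{NT} for vertex covers.

\begin{theorem}\label{thm:replace}
Let $X$ be a dense subtransversal and let $Y$ be a transversal. Then $r(Y[X])\leq r(Y)$. If $X$ is strictly dense and $X\not\subseteq Y$, then $r(Y[X])<r(Y)$.
\end{theorem}

\begin{proof}
Since $Y$ is a transversal, $X\sqcup Y$ is $Y$ with its elements at $\Delta(X,Y)$ removed, and $|\Delta(X,Y)|=|X|-|X\cap Y|$. The sets $X$ and $X\sqcup Y$ have union $Y[X]$ and intersection $X\cap Y$. By submodularity and \eqref{eq:rank},
\begin{align*}
r(Y[X])&\leq r(X)+r(X\sqcup Y)-r(X\cap Y)\\
&\leq r(Y)+2r(X)-2r(X\cap Y)-|\Delta(X,Y)|\\
&=r(Y)+\eps(X\cap Y)-\eps(X).
\end{align*}
Both assertions follow.
\end{proof}

\begin{corollary}\label{cor:extend}
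Let $X$ be a dense ordinary subtransversal that has no element at $v$ and spans $(v,t)$ for some $t\in\Fld_2$. Then for each $B\in S(G-v)$ there is $\hat B\in S(G)$ with $\rank\hat B\leq\rank B$. If $X$ is strictly dense, then $\hat B$ can be chosen so that either $\rank\hat B<\rank B$, or $B$ is obtained from $\hat B$ by deleting row and column $v$.
\end{corollary}

\begin{proof}
Let $Y$ be the transversal of $B$, and put $Z=Y[X]\setminus\{(v,\infty)\}$. Since $X\subseteq Z$, the set $Z$ spans $(v,t)$. By Lemma~\ref{lem:one} it does not span $(v,\infty)$. Let $\hat B\in S(G)$ have transversal $Z\cup\{(v,t)\}$. By Theorem~\ref{thm:replace},
\[
\rank\hat B=r(Z)=r(Y[X])-1\leq r(Y)-1=\rank B.
\]
If $X$ is strictly dense and equality holds, then $Y[X]=Y$, so $\hat B$ extends $B$.
\end{proof}

\section{The number of vertices of a graph in $\F_{k+1}(\Fld_2)$}\label{sec:bound}

\begin{lemma}\label{lem:sparse}
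If $G\in\F_{k+1}$, then $\eps(X)\leq0$ for every ordinary subtransversal $X$.
\end{lemma}

\begin{proof}
Otherwise, let $X$ be minimal among the ordinary subtransversals of positive excess. Choose $(v,t)\in X$ and put $X'=X\setminus\{(v,t)\}$. If $r(X')<r(X)$, then $\eps(X')=\eps(X)+1$, contrary to minimality. Hence $X'$ spans $(v,t)$, and $\eps(X')=\eps(X)-1\geq0$. All subsets of $X'$ have excess at most $0$, so $X'$ is dense. Corollary~\ref{cor:extend} gives $\mr(G)\leq\mr(G-v)\leq k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq0$, each graph in $\F_{k+1}(\Fld_2)$ has at most $2k+2$ vertices, and this bound is attained. That is, $f_2(k)=2k+2$.
\end{theorem}

\begin{proof}
Let $G\in\F_{k+1}$. For each $v\in V$, let $Y_v$ be the transversal of a matrix in $S(G-v)$ of rank at most $k$. By Observation~\ref{obs:dictionary},
\begin{equation}\label{eq:Yv}
\eps(Y_v)\geq|G|-2k-2.
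\end{equation}
Since $G$ has an edge, there are distinct vertices $v$ and $w$. The sets $Y_v\cap Y_w$ and $Y_v\sqcup Y_w$ coincide because $Y_v$ and $Y_w$ are transversals. They are ordinary because $(v,\infty)\notin Y_w$. By \eqref{eq:excess} and Lemma~\ref{lem:sparse},
\[
2(|G|-2k-2)\leq\eps(Y_v)+\eps(Y_w)\leq2\eps(Y_v\cap Y_w)\leq0.
\]
Example~\ref{ex:matching} shows that the bound is attained.
\end{proof}

\begin{corollary}
A graph has minimum rank at most $k$ over $\Fld_2$ if and only if all its induced subgraphs on at most $2k+2$ vertices do.
\end{corollary}

\section{All graphs in $\F_{k+1}(\Fld_2)$ on $2k+2$ vertices}\label{sec:extremal}

\begin{definition}
Let $C$ be a symmetric $m\times m$ matrix over $\Fld_2$. The \emph{double} $D(C)$ is the graph on $\{1,\dots,m\}\times\{1,2\}$ in which distinct vertices $(i,a)$ and $(j,b)$ are adjacent if and only if $c_{ij}=1$.
\end{definition}

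\begin{lemma}\label{lem:twins}
If $G\in\F_{k+1}$ and $|G|=2k+2$, then every twin class of $G$ has exactly two vertices.
\end{lemma}

\begin{proof}
If $k=0$, then $G=K_2$, so assume $|G|\geq4$. Three mutual twins have equal columns for a suitable choice of their diagonal entries. This would give an ordinary subtransversal of positive excess, contrary to Lemma~\ref{lem:sparse}. It remains to show that every vertex has a twin. Choose $Y_v$ as in the proof of Theorem~\ref{thm:main}. By \eqref{eq:Yv}, $\eps(Y_v)\geq0$.

We first show that every subtransversal $X$, ordinary or not, has $\eps(X)\leq0$. If all labels in $X$ are $\infty$, then $\eps(X)=-|X|$. Otherwise $X$ contains some $(v,t)$ with $t\in\Fld_2$. Then $X\cap Y_v$ and $X\sqcup Y_v$ lie in $Y_v\setminus\{(v,\infty)\}$ and are ordinary. So \eqref{eq:excess} and Lemma~\ref{lem:sparse} give $\eps(X)\leq-\eps(Y_v)\leq0$.

It follows that $\eps(Y_v)=0$ for all $v$. It also follows, by \eqref{eq:excess}, that the subtransversals of excess $0$ are closed under intersection. Hence for every nonempty $J\subseteq V$ the set
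\[
Y_J=\bigcap_{v\in J}Y_v
\]
has excess $0$. In particular, $|Y_J|$ is even.

For an element $p$, let $I(p)=\{v\in V\mid p\in Y_v\}$. For each vertex $u$, the set $V$ is the disjoint union of $I(u,0)$, $I(u,1)$, and $I(u,\infty)=\{u\}$. Let $N(J)$ be the number of elements $p$ with $I(p)=J$. Since $|Y_J|=\sum_{J'\supseteq J}N(J')$, downward induction shows that $N(J)$ is even for every nonempty $J$.

Fix a vertex $u$. Since $N(\{u\})$ is even, there is an element $(u',t)\neq(u,\infty)$ with $I(u',t)=\{u\}$. Necessarily $u'\neq u$ and $t\in\Fld_2$. Therefore $I(u',t+1)=J$, where $J=V\setminus\{u,u'\}$, and so $Y_J\neq\emptyset$.

Each element $(v,\infty)$ belongs to $Y_v$ only, and $|J|\geq2$. Hence $Y_J$ is ordinary and has no element at a vertex of $J$. Since its excess is $0$, it consists of one element at $u$ and one at $u'$, and it has rank $1$. Neither vector is zero, since an element with zero vector has excess $1$. Thus the two vectors are equal, and $u$ and $u'$ are twins.
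\end{proof}

\begin{lemma}\label{lem:double}
Let $C$ be a symmetric $m\times m$ matrix over $\Fld_2$. Then $D(C)\in\F_m$ if and only if $C$ is invertible and every diagonal entry of $C^{-1}$ is $1$.
\end{lemma}

\begin{proof}
Let $G=D(C)$. Repeating each row and column of $C$ gives a matrix in $S(G)$ with the same rank as $C$. If $C$ is singular, then $\mr(G)<m$ and $G\notin\F_m$.

Suppose that $C$ is invertible, and let $X$ be the transversal of this repeated matrix. Its vectors are $m$ independent vectors, each occurring twice. Thus all subsets of $X$ have excess at most $0$, and every union of these $m$ pairs has excess $0$ and is dense. Theorem~\ref{thm:replace} gives $m=r(X)\leq r(Y)$ for every transversal $Y$. Hence $\mr(G)=m$.

Now let $v=(i,a)$, and apply Theorem~\ref{thm:replace} to the union of the pairs other than the $i$th. It shows that some matrix of minimum rank in $S(G-v)$ has diagonal entry $c_{jj}$ at $(j,1)$ and $(j,2)$ for all $j\neq i$. Only the diagonal entry at the partner of $v$ remains to be chosen, so
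\[
\mr(G-v)=\min\{\rank C,\ \rank(C+e_ie_i^T)\}.
\]
Since $\det(C+e_ie_i^T)=1+(C^{-1})_{ii}$, we have $\mr(G-v)<m$ if and only if $(C^{-1})_{ii}=1$.
\end{proof}

In the next theorem $A_H$ is the adjacency matrix of $H$, and the empty set counts as a matching.

\begin{theorem}\label{thm:extremal}
Up to isomorphism, the map
\[
H\longmapsto D\bigl((I+A_H)^{-1}\bigr)
\]
is a bijection from the graphs on $k+1$ vertices with an odd number of matchings onto the graphs in $\F_{k+1}(\Fld_2)$ with $2k+2$ vertices.
\end{theorem}

\begin{proof}
In the expansion of $\det(I+A_H)$ over $\Fld_2$, a permutation and its inverse contribute equally. After these terms cancel, the nonzero terms that remain correspond to the matchings of $H$. So $I+A_H$ is invertible exactly when $H$ has an odd number of matchings. By Lemma~\ref{lem:double}, the map takes values in $\F_{k+1}$.

Conversely, let $G\in\F_{k+1}$ have $2k+2$ vertices. By Lemma~\ref{lem:twins}, $G\cong D(C)$ for a symmetric matrix $C$ of order $k+1$. In any such description the pairs $\{(i,1),(i,2)\}$ must be the twin classes of $G$. Hence $C$ is unique up to simultaneous permutation of rows and columns. By Lemma~\ref{lem:double}, $C^{-1}=I+A_H$ for a graph $H$, and $H$ is unique up to isomorphism.
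\end{proof}

\begin{example}
For $k=2$ the graphs $H$ are $3K_1$ and $P_3$. They give $3K_2$ and $P_3\lor P_3$, the two graphs of order 6 in $\F_3(\Fld_2)$ found in \cite{BHL}. For $k=3$ they are $4K_1$, $P_3\cup K_1$, $P_4$, and $C_4$. The graphs attaining the bound of Theorem~\ref{thm:BGL} are therefore
\[
4K_2,\qquad (P_3\lor P_3)\cup K_2,\qquad (K_2\cup2K_1)\lor(K_2\cup2K_1),\qquad 2K_2\lor2K_2.
\]
\end{example}

\begin{corollary}
At least $2^{\binom k2}/(k+1)!$ nonisomorphic graphs in $\F_{k+1}(\Fld_2)$ have $2k+2$ vertices.
\end{corollary}

\begin{proof}
Let $M=I+A_H$ be invertible of order $i\geq1$. Adding a vertex with adjacency vector $x$ gives determinant $1+x^TM^{-1}x$. Over $\Fld_2$ the function $x^TM^{-1}x$ is linear in $x$, so at least $2^{i-1}$ choices of $x$ preserve invertibility. Hence at least $2^{\binom k2}$ labeled graphs $H$ on $k+1$ vertices have $I+A_H$ invertible.
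\end{proof}

\section{The subgraph complementation number}\label{sec:c2}

The \emph{subgraph complementation number} $c_2(G)$ is the least size of a collection of subsets of $V$ such that two distinct vertices are adjacent exactly when they lie together in an odd number of the subsets. Minimal forbidden subgraphs for the property $c_2\leq k$ are defined as for minimum rank. We use the following result of Buchanan, Purcell, and Rombach.

\begin{theorem}[{\cite[Section 4]{BPR}}]\label{thm:BPR}
For every graph $G$ we have $\mr(G)\leq c_2(G)\leq\mr(G)+1$, and $c_2(G)=\mr(G)$ if $\mr(G)$ is odd. If $G$ has an edge, then $c_2(G)=\mr(G)+1$ if and only if the adjacency matrix is the only matrix of minimum rank in $S(G)$.
\end{theorem}

\begin{lemma}\label{lem:three}
Let $X$ be a subtransversal such that $|X|=3r(X)$ and $|X_0|\leq3r(X_0)$ for all $X_0\subseteq X$. Then $X$ is strictly dense.
\end{lemma}

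\begin{proof}
Let $X_0\subsetneq X$. If $r(X_0)=r(X)$, then $\eps(X_0)<\eps(X)$ because $X_0$ is smaller. Otherwise $\eps(X_0)\leq r(X_0)<r(X)=\eps(X)$.
\end{proof}

\begin{theorem}\label{thm:c2}
Let $k\geq1$. The largest order of a minimal forbidden subgraph for $c_2\leq k$ is $2k+2$ if $k$ is odd and $3k$ if $k$ is even. Thus the bound $2k+2$ conjectured in \cite{BPR} holds exactly when $k$ is odd or $k=2$.
\end{theorem}

\begin{proof}
For odd $k$ the properties $c_2\leq k$ and $\mr\leq k$ coincide by Theorem~\ref{thm:BPR}, so Theorem~\ref{thm:main} applies.

Let $k$ be even, and suppose that $G$ is a minimal forbidden subgraph for $c_2\leq k$ with $|G|>3k$. If $\mr(G)>k$, then $G\in\F_{k+1}$ and $|G|\leq2k+2\leq3k$, a contradiction. Hence $\mr(G)\leq k<c_2(G)$. By Theorem~\ref{thm:BPR}, $A$ has rank $k$ and is the only matrix in $S(G)$ of rank at most $k$.

The transversal of $A$ has more than $3k$ elements, so it has a minimal subset $X$ with $|X|>3r(X)$. Choose $(v,0)\in X$ and put $X'=X\setminus\{(v,0)\}$. Then
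\[
3r(X)\leq|X'|\leq3r(X')\leq3r(X).
\]
Thus $X'$ spans $(v,0)$, and $X'$ is strictly dense by Lemma~\ref{lem:three}.

Let $B\in S(G-v)$ be any matrix of rank at most $k$; there is at least one. The matrix $\hat B$ of Corollary~\ref{cor:extend} has rank at most $k$, so $\hat B=A$. Therefore $\rank B=\rank\hat B=k$, and $B$ is the adjacency matrix of $G-v$. Theorem~\ref{thm:BPR} gives $c_2(G-v)=k+1$, a contradiction. This proves the upper bound.

For sharpness, take $G=(k/2)K_{3,3}$, which has $3k$ vertices. The columns of $A$ are $k$ independent vectors, each occurring three times. By Lemma~\ref{lem:three} the transversal of $A$ is strictly dense. By Theorem~\ref{thm:replace}, every other matrix in $S(G)$ has rank greater than $k$. Hence $c_2(G)=k+1$.

Every vertex-deleted subgraph of $G$ is isomorphic to $K_{2,3}\cup(k/2-1)K_{3,3}$. The Gram matrix of the vectors $(1,0)$, $(0,1)$, $(1,1)$, $(1,1)$, $(1,1)$ lies in $S(K_{2,3})$, has rank $2$, and has a nonzero diagonal entry. So $S(G-v)$ contains a matrix of rank $k$ other than the adjacency matrix. By Theorem~\ref{thm:BPR}, $c_2(G-v)\leq k$.
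\end{proof}

For instance, $2K_{3,3}$ is a minimal forbidden subgraph for $c_2\leq4$ with 12 vertices.

\section{Graphs in $\F_{k+1}(F)$ for other finite fields}\label{sec:other}

In this section $F=\Fld_q$ with $q\geq3$. We use the standard description of minimum rank by vectors, which also underlies Grout's structure theorem \cite{Grout}.

\begin{definition}
A \emph{$k$-representation} of $G$ consists of a $k$-dimensional space over $F$ with a nondegenerate symmetric bilinear form, together with a vector $x_v$ for each vertex $v$, such that distinct vertices $u,v$ are adjacent if and only if $\ip{x_u}{x_v}\neq0$.
\end{definition}

\begin{observation}
A graph $G$ has a $k$-representation if and only if $\mr(F,G)\leq k$. In one direction, take the Gram matrix. In the other, take the form induced by $B\in S(F,G)$ on $F^{V(G)}/\ker B$, and add an orthogonal summand if needed.
\end{observation}

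\subsection{An upper bound}

The following bound is of the order of the square root of the bound in Theorem~\ref{thm:DK}.

\begin{theorem}\label{thm:upper}
If $q\geq3$ and $k\geq1$, then $f_q(k)\leq2q^k$.
\end{theorem}

\begin{proof}
Let $G\in\F_{k+1}(F)$. Let $K$ be a largest twin class of $G$, write $|K|=t+1$, and choose $u\in K$. Fix a $k$-representation $(x_v)$ of $G-u$, and call the subspace $Fx_v$ the \emph{type} of $v$. There are at most $N+1$ types, where $N=(q^k-1)/(q-1)\leq(q^k-1)/2$.

Two vertices with the same type and the same adjacency to $u$ are twins in $G$. So if $t=0$, each type occurs at most twice. If $t\geq1$, the type of a vertex outside $K$ determines its adjacency to $K\setminus\{u\}$, and hence to $u$. Each type then occurs at most $t+1$ times outside $K$. For $t\leq1$ we obtain
\[
|G|\leq2(N+1)+2\leq q^k+3\leq2q^k.
\]

Now let $t\geq2$. Suppose that $x_a=\lambda x_b$ for distinct $a,b\in K\setminus\{u\}$. Then $\ip{x_a}{x_a}=0$ if and only if $\ip{x_a}{x_b}=0$. Setting $x_u=x_a$ would give a $k$-representation of $G$, which is impossible. So the $t$ vectors of $K\setminus\{u\}$ are pairwise linearly independent. In particular, $t\leq N$.

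For a vector $y$, let $\nu(y)$ be the number of $a\in K\setminus\{u\}$ with $\ip{x_a}{y}=0$. When $y$ is uniformly random, these $t$ events are pairwise independent and each has probability $1/q$. Computing the variance gives
\[
\sum_y(q\nu(y)-t)^2=q^kt(q-1).
\]
If $v\notin K$, then $\nu(x_v)\in\{0,t\}$. So the $q-1$ nonzero vectors of a nonzero type occurring outside $K$ contribute at least $(q-1)t^2$ to the sum. The zero vector also contributes at least this much. Hence at most $q^k/t$ types occur outside $K$, and
\[
|G|\leq(t+1)\Bigl(\frac{q^k}{t}+1\Bigr)\leq\frac32q^k+N+1\leq2q^k+\frac12.
\]
The result follows since $|G|$ is an integer.
\end{proof}

\subsection{A lower bound}

A vector is \emph{nowhere zero} if all its coordinates are nonzero. The counting argument in our first lemma is the one behind the critical theorem of Crapo and Rota \cite{CR}.

\begin{lemma}\label{lem:supports}
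Let $L$ and $L'$ be subspaces of $F^\ell$ such that each vector of $L$ has the same support as some vector of $L'$. Then $\dim L'\geq\dim L$. If equality holds, then $L$ and $L'$ contain the same number of nowhere zero vectors.
\end{lemma}

\begin{proof}
Vectors having the same supports as a reduced echelon basis of $L$ are independent. This gives the inequality.

Suppose the dimensions are equal. For a set $J$ of coordinates, let $L_J$ and $L'_J$ be the subspaces of vectors vanishing on $J$. The hypothesis on supports holds for $L_J$ and $L'_J$, and also for the projections of $L$ and $L'$ onto $J$. The two resulting inequalities add up to $\dim L'\geq\dim L$, so both are equalities. Thus $|L_J|=|L'_J|$ for all $J$. By inclusion and exclusion, $L$ has $\sum_J(-1)^{|J|}|L_J|$ nowhere zero vectors, and so does $L'$.
\end{proof}

In matroid terms, the next subspace comes from a series connection of $j$ projective lines.

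\begin{lemma}\label{lem:code}
Let $j\geq0$ and $\ell=jq+1$. There is a subspace $L\subseteq F^\ell$ of dimension $2j$ that contains no nowhere zero vector, while every other coset of $L$ contains one.
\end{lemma}

\begin{proof}
Write the vectors of $F^\ell$ as $(g_1,\dots,g_j,\zeta)$, where each $g_i$ is a function $F\to F$ and $\zeta\in F$. Let $L$ consist of the vectors with
\[
g_i(t)=a_i+b_it\quad(1\leq i\leq j),\qquad \zeta=b_1+\dots+b_j
\]
for some $a_i,b_i\in F$. If none of these functions $g_i$ has a zero, then all $b_i$ vanish, and so $\zeta=0$. Thus $L$ has no nowhere zero vector.

For $g\colon F\to F$, let $Q(g)$ be the set of quotients $(g(t)-g(t'))/(t-t')$ with $t\neq t'$. This set is nonempty, and it equals $\{b\}$ only if $g(t)=a+bt$ for some $a$. If $b\in Q(g)$, then $g(t)-bt$ is not injective, so it omits some value $a$, and $g(t)-a-bt$ has no zero.

Hence the coset of $(g_1,\dots,g_j,\zeta)$ contains a nowhere zero vector whenever there are $b_i\in Q(g_i)$ with $\sum b_i\neq\zeta$. If there is no such choice, then every $Q(g_i)$ is a singleton $\{b_i\}$ and $\sum b_i=\zeta$. In that case the vector lies in $L$.
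\end{proof}

\begin{proposition}\label{prop:construction}
Let $j\geq0$, $k=j(q+2)+3$, and $m=j(q-2)+1$. There is a graph $G$ with $\mr(F,G)>k$ such that $\mr(F,G-v)\leq k$ for at least $q^m-1$ vertices $v$.
\end{proposition}

\begin{proof}
Take $\ell$ and $L$ from Lemma~\ref{lem:code}, and put $s=2j$. Then $\ell=m+s$ and $k=m+2s+2$. Let $w_1,\dots,w_s$ be the reduced echelon basis of $L$. Let $E=F^\ell\oplus F$, and let $\Phi$ be the set of linear functionals on $E$ that vanish on $L\oplus0$.

\medskip\noindent\textbf{Step 1: the vertices.}
There are \emph{point vertices} and \emph{functional vertices}. The vertex set is fixed, but we give the vertices labels that depend on a parameter $c\in F^\ell\setminus L$. For each coset $z\neq c+L$, use Lemma~\ref{lem:code} to choose $x_z^c\in z$ such that $x_z^c-c$ is nowhere zero. The vertices and their labels are as follows.
\[
\begin{array}{lll}
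\text{kind}&\text{vertex}&\text{label}\\ \hline
\text{point}&a_x\quad(x\in F^\ell)&(x,0)\in E\\
\text{point}&b_z\quad(z\in F^\ell/L)&(x_z^c,1)\in E\\
\text{point}&p_0&(x_L^c,1)\in E\\
\text{point}&p_i\quad(1\leq i\leq s)&(w_i,0)\in E\\
\text{functional}&u_\varphi\quad(\varphi\in\Phi)&\varphi\in E^*\\
\text{functional}&y_i\quad(1\leq i\leq\ell)&\bigl((x,\lambda)\mapsto x_i-\lambda c_i\bigr)\in E^*
\end{array}
\]
For a given $c$, the single vertex $b_{c+L}$ has no label. Since $L$ has at least three cosets, every $b_z$ has a label for some $c$.

\medskip\noindent\textbf{Step 2: the edges.}
Let $W=L\oplus F$, and fix a complement $Z$ of $L$ in $F^\ell$. Identify $Z$ and $Z^*$ with $F^m$ using dual bases. Then $E=F^m\oplus W$ and $E^*=F^m\oplus W^*$. Both embed in the $k$-dimensional space $F^m\oplus W\oplus W^*$, which we give the nondegenerate symmetric form
\[
\ip{(\alpha,w,\psi)}{(\alpha',w',\psi')}=\alpha^T\alpha'+\psi(w')+\psi'(w).
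\]
Join two distinct vertices if, for some $c$, both have labels and the product of their labels is nonzero. Call the resulting graph $G$.

We claim that whether such a product vanishes does not depend on $c$. For two vertices of the same kind, the product is the dot product of their $F^m$-components, and these components do not depend on $c$. For vertices of different kinds, the product is the value of the functional at the point. The value of $\varphi\in\Phi$ at $(x,\lambda)$ depends only on $x+L$ and $\lambda$. The label of $y_i$ takes the value $x_i$ at $(x,0)$, and it is nonzero at every $(x_z^c,1)$. This proves the claim.

The labels for $c$ therefore form a $k$-representation of $G-b_{c+L}$. So $\mr(F,G-b_z)\leq k$ for each of the $q^m-1$ cosets $z\neq L$.

\medskip\noindent\textbf{Step 3: $G$ has no $k$-representation.}
Suppose that it has one, and denote each representing vector by the name of its vertex. Let $h$ be the vertex $u_\varphi$ with $\varphi(x,\lambda)=\lambda$.

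The products of $p_1,\dots,p_s$ with the $y_i$ at the pivot coordinates of $L$ form an invertible diagonal matrix. Also, $h$ is orthogonal to $p_1,\dots,p_s$ but not to $p_0$. Thus $p_0,\dots,p_s$ are independent, and the space $E'$ of vectors orthogonal to all of them has dimension $k-s-1=\ell+1$. The labels of $p_0,\dots,p_s$ lie in $W$, so these vertices are adjacent to no $a_x$ and no $b_z$. Hence $E'$ contains all the vectors $a_x$ and $b_z$.

Define $\Theta\colon E'\to F^\ell\oplus F$ by
\[
\Theta(\xi)=\bigl(\ip{\xi}{y_1},\dots,\ip{\xi}{y_\ell},\ip{\xi}{h}\bigr).
\]
Then $\Theta(a_x)=(x',0)$, where $x'$ has the same support as $x$. After rescaling $b_z$, we have $\Theta(b_z)=(\beta_z,1)$, where $\beta_z$ is nowhere zero. These images span $F^\ell\oplus F$, so $\Theta$ is an isomorphism.

Let $L'$ be the span of $\{x'\mid x\in L\}$. By Lemma~\ref{lem:supports}, $\dim L'\geq s$. For distinct cosets $z$ and $z'$, some $\varphi\in\Phi$ is zero on $z\times\{1\}$ and nonzero on $z'\times\{1\}$. The vector $u_\varphi$ is orthogonal to $b_z$ and to every $a_x$ with $x\in L$, but not to $b_{z'}$. Hence $b_z-b_{z'}$ is not in the span of these $a_x$. Since $\Theta$ is injective, $\beta_z-\beta_{z'}\notin L'$.

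The $q^{\ell-s}$ vectors $\beta_z$ thus lie in distinct cosets of $L'$. It follows that $\dim L'=s$ and that every coset of $L'$ contains some $\beta_z$. In particular, $L'$ itself contains a nowhere zero vector. By Lemma~\ref{lem:supports} so does $L$, contrary to Lemma~\ref{lem:code}.
\end{proof}

\begin{theorem}\label{thm:lower}
If $q\geq3$ and $k\geq3$, then
\[
f_q(k)\geq q^{(q-2)\lfloor(k-3)/(q+2)\rfloor+1}-1.
\]
\end{theorem}

\begin{proof}
A graph $G$ with $\mr(F,G)>k$ has an induced subgraph in $\F_{k+1}(F)$, and this subgraph contains every vertex $v$ with $\mr(F,G-v)\leq k$. Applied to the graph of Proposition~\ref{prop:construction}, this proves the theorem when $q+2$ divides $k-3$. Applied to $H\cup K_2$ with $H\in\F_k(F)$, it shows that $f_q(k)\geq f_q(k-1)$, which gives the remaining cases.
\end{proof}

\subsection{Summary}

Over $\Fld_2$, the largest order of a minimal forbidden subgraph and the graphs attaining it are now known for every $k$. For each $q\geq3$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
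\[
1<q^{(q-2)/(q+2)}\leq\liminf_{k\to\infty}f_q(k)^{1/k}\leq\limsup_{k\to\infty}f_q(k)^{1/k}\leq q.
\]
Since $q^{(q-2)/(q+2)}\geq q-4\ln q$, the base $q$ in the upper bound is asymptotically best possible as $q\to\infty$. We have not determined the exact base for any fixed $q\geq3$.

\end{document}
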